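# Dilatonic Skyrmions at Any Baryon Number: Bounds, Bags and Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical ground-state energy $M_B$ of the Skyrme model coupled to a dilaton, up to a universal factor, for every baryon number $B$ and without assuming any symmetry. It lies between one half and three times the smaller of the Faddeev–Bogomolny energy and an explicit bag energy. In the conformal limit $M_B$ grows as $B^{2/3}$, with a coefficient that we fix to 9%. For a light massive dilaton we fix the bulk energy per baryon to 14%. The rapid decoupling of the dilaton observed at $B=1$ does not persist at large $B$, and we identify the parameter that controls it. For crystals, we show that a massive dilaton allows a first order reduction at every ratio of the decay constants, and we give periodic solutions with finite energy and integer charge.

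## 1 Introduction

Baryons emerge from the chiral Lagrangian as topological solitons [1, 2]. The field equations can rarely be solved, so much of what is known exactly about their masses comes from topological bounds. The oldest is the Faddeev–Bogomolny bound [1, 3], which makes the energy at least linear in the baryon number. It has a geometric proof [4] and has been extended to models with a potential [5, 6].

Near the conformal window the chiral Lagrangian is supplemented by a light dilaton [7]. This field multiplies the two-derivative term. A soliton can then lower its energy by depleting the dilaton, and the usual bound is lost. Gomm, Jain, Johnson and Schechter [8] found that a single Skyrmion digs a bag in this way. Lee, Park, Rho and Vento [9] found numerically infinite crystals in which the dilaton field vanishes everywhere.

Bersini, D'Alise, Sannino and Torres [10] computed the mass and radius of the $B=1$ hedgehog over a wide range of near-conformal parameters. They observed that the dilaton decouples quickly once it is heavier than the pion. They also found special ratios of the decay constants at which the equations become first order, although no energy bound accompanies them. More recently, Fischbacher and Zwicky [11] and Adam, Naya and Winyard [12] fitted nucleon observables with closely related models, again using the $B=1$ hedgehog. To our knowledge, no topological bound is available for these theories, and their masses at finite $B>1$ have not been determined.

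The mechanism we use is that of abnormal nuclear matter [13]. For Q-balls bound by a massless scalar it gives a sublinear energy [14]. Matching sublinear bounds are known, for a different reason, for Hopf solitons [15]. The new step here is to control every field configuration of the dilatonic Skyrme model.

*Our aim is to obtain the dependence of the Skyrmion mass on the baryon number and on the dilaton parameters analytically, with upper and lower bounds that assume no ansatz.*

The paper is organized as follows. Sec. 2 puts the energy in a convenient form. Sec. 3 states and proves the main result, eq. (9), together with two further lower bounds. In Sec. 4 we derive the $B^{2/3}$ law, the size of the solitons and a criterion for decoupling. In Sec. 5 we extend the first order reductions of [10]. We conclude in Sec. 6, and the appendix constructs the trial fields.

## 2 Dilaton dressing of the static energy

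We use the two-flavour action and the notation of [10]. The pion decay constant is $\sqrt K$, the Skyrme coupling is $\lambda$, and the dilaton decay constant is $1/f$. Scale invariance is broken by an operator of dimension $1\le\Delta\le4$ and by a quark mass term of dimension $2\le y\le3$. Define

$$
h_p(\chi)=1+\frac{p\chi^4-4\chi^p}{4-p},\qquad h_4(\chi)=1-\chi^4+4\chi^4\log\chi . \tag{1}
$$

With $\phi=e^{-f\sigma}$, the potential at $U=\mathbb 1$ is $\mathcal W=\frac{m_\sigma^2}{4\Delta f^2}h_\Delta(\phi)-Km_\pi^2\phi^y$, up to a constant. Its derivative is

$$
\mathcal W'(\phi)=\phi^3\left[\frac{m_\sigma^2}{f^2}\int_0^{\log\phi}e^{(\Delta-4)t}dt-yKm_\pi^2\phi^{y-4}\right]. \tag{2}
$$

For $m_\sigma>0$ the bracket is increasing and has a unique zero $\phi=v\ge1$, which is the vacuum. We also allow the conformal limit $m_\sigma=m_\pi=0$, where we set $v=1$.

Let $\chi=\phi/v$ and $W(\chi)=\mathcal W(v\chi)-\mathcal W(v)$. Then

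$$
W=c_\sigma h_\Delta+c_\pi h_y,\qquad c_\sigma=\frac{m_\sigma^2v^\Delta}{4\Delta f^2},\qquad c_\pi=\frac{4-y}{4}Km_\pi^2v^y . \tag{3}
$$

Indeed, the two sides differ by a combination of $1$ and $\chi^4$ that vanishes together with its derivative at $\chi=1$. The bag constant is $W_0\equiv W(0)=c_\sigma+c_\pi$.

Following [4], let $d_1,d_2,d_3$ be the singular values of the differential of $U:\mathbb R^3\to S^3$, and let $J$ be its Jacobian. Put $e_2=\sum_i d_i^2$ and $e_4=\sum_{i<j}d_i^2d_j^2$. The static energy is $E=E_0+E_2+E_4+E_\pi$, with

$$
\begin{aligned}
E_0&=\int\Big[\frac{v^2}{2f^2}|\nabla\chi|^2+W(\chi)\Big], & E_2&=\frac{Kv^2}{2}\int\chi^2e_2,\\
E_4&=\frac{K\lambda}{2}\int e_4, & E_\pi&=Km_\pi^2v^y\int\chi^y\big(1-\tfrac12\operatorname{Tr}U\big).
\end{aligned} \tag{4}
$$

We define $M_B$ as the infimum of $E$ over locally Lipschitz fields with $\chi>0$, with $(U,\chi)\to(\mathbb 1,1)$ at infinity, and with $\int J=2\pi^2B$. By reflection we may take $B\ge1$. Replacing $\chi$ by $\min(\chi,1)$ does not increase any term, so we assume $\chi\le1$.

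We need two properties of the potential on $[0,1]$:

$$
\frac{W(\chi)}{(1-\chi)^2}\ \text{ is nondecreasing},\qquad\quad W\ge W_0(1-\chi^2)^2\ \text{ if }\Delta\ge2 . \tag{5}
$$

For the first it suffices to show that $G=(1-\chi)h_p'+2h_p\ge0$ for $1\le p<4$, since $p=4$ follows by continuity. We have $G(1)=G'(1)=0$ and

$$
G''=(1-\chi)\frac{4p}{4-p}\left[6\chi-(p-1)(p-2)\chi^{p-3}\right].
$$

For $p\le2$, $G$ is convex and hence nonnegative. For $p>2$, it is convex and nonnegative on some interval $[\chi_*,1]$, and concave on $[0,\chi_*]$ with $G(0)=2$. It is therefore nonnegative throughout.

For the second, put $x=\chi^4$ and $\tau=p/4$, so that $h_p=1-x+(x-x^\tau)/(1-\tau)$. The last term is a secant slope of the convex function $\tau\mapsto x^\tau$, so it increases with $p$. Hence $h_p\ge h_2=(1-\chi^2)^2$ for $p\ge2$.

## 3 Dilaton augmented topological bounds

### 3.1 Setup and main result

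Two energies compete. The first is the Faddeev–Bogomolny energy of the theory with the dilaton frozen at its vacuum value,

$$
M_{\rm FB}=6\pi^2Kv\sqrt\lambda\,B .
$$

To define the second, let $\mathcal C(R)$ be the infimum of $E_0$ over profiles that vanish on a ball of radius $R$ and tend to $1$ at infinity. We set

$$
M_{\rm bag}(B)=\inf_{R>0}\left[\frac{aB^{4/3}}{R}+\mathcal C(R)\right],\qquad a=3\pi^2\Big(\frac{3\pi}{2}\Big)^{1/3}K\lambda . \tag{6}
$$

By (5), $W/(1-\chi)^2$ lies between $W_0$ and $W''(1)/2$. For a quadratic potential the exterior minimizer is the Yukawa profile $1-\chi=(R/r)e^{-m(r-R)}$. Comparison with the two quadratic potentials gives

$$
\mathcal C(R)=\frac{2\pi v^2}{f^2}\big(R+\bar m R^2\big)+\frac{4\pi}{3}W_0R^3,\qquad 2W_0\le\frac{v^2\bar m^2}{f^2}\le W''(1). \tag{7}
$$

Rescaling a profile by $t\le1$ multiplies its gradient energy by $t$ and its potential energy by $t^3$. Thus $t^3\mathcal C(R)\le\mathcal C(tR)\le t\,\mathcal C(R)$. Substituting $R\to tR$ and $R\to t^{1/3}R$, respectively, we obtain for $0<t\le1$ and real $b>0$

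$$
\inf_R\left[\frac{ab^{4/3}}{R}+t^2\mathcal C(R)\right]\ge t\,M_{\rm bag}(b),\qquad M_{\rm bag}(tb)\ge t\,M_{\rm bag}(b). \tag{8}
$$

Our main result is the following. *For every $B\ge1$ and all parameters allowed in Sec. 2,*

$$
\boxed{\ \left(\frac1{M_{\rm FB}}+\frac1{M_{\rm bag}}\right)^{-1}\le M_B\le\min\Big\{(1.55+0.14\,\lambda m_\pi^2)\,M_{\rm FB},\ \kappa_B^{3/4}M_{\rm bag}\Big\}\ } \tag{9}
$$

*where the numbers $\kappa_B$ do not depend on the parameters and satisfy*

$$
1\le\kappa_B<4.3,\qquad \limsup_{B\to\infty}\kappa_B^3<1.66 . \tag{10}
$$

In particular, whenever $\lambda m_\pi^2\le10$,

$$
\tfrac12\min\{M_{\rm FB},M_{\rm bag}\}\le M_B\le3\min\{M_{\rm FB},M_{\rm bag}\}.
$$

For comparison, the parameters of [10] give $\lambda m_\pi^2\simeq0.1$.

### 3.2 The lower bound

Take any admissible fields of finite energy. Let $n$ be the constant multiple of $|J|$ with $\int n=2\pi^2B$, so that $n\le|J|$. The arithmetic–geometric mean inequality gives $e_2\ge3n^{2/3}$ and $e_4\ge3n^{4/3}$. Dropping $E_\pi\ge0$, we have

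$$
E\ge E_0[\chi]+\frac{3K}{2}\int\left(v^2\chi^2n^{2/3}+\lambda n^{4/3}\right). \tag{11}
$$

Fix $0<s<1$ and consider the bounded open set $\Omega=\{\chi<s\}$. Write its volume as $4\pi R^3/3$, and let $\theta$ be the fraction of $\int n$ that it contains. We estimate three contributions to (11).

1. Outside $\Omega$ the last integrand, including its prefactor, is at least $3Kv\sqrt\lambda\,\chi n$. This region contributes at least $s(1-\theta)M_{\rm FB}$.

2. Inside $\Omega$, Hölder's inequality gives
$$\frac{3K\lambda}{2}\int_\Omega n^{4/3}\ge\frac{3K\lambda}{2}\frac{(2\pi^2\theta B)^{4/3}}{|\Omega|^{1/3}}=\frac{a(\theta B)^{4/3}}{R}.$$

3. For the dilaton, put $\tilde\chi=\max(\chi-s,0)/(1-s)$. Then $\tilde\chi\le\chi$, $\ 1-\chi\ge(1-s)(1-\tilde\chi)$ and $|\nabla\chi|\ge(1-s)|\nabla\tilde\chi|$. The first property in (5) now gives $E_0[\chi]\ge(1-s)^2E_0[\tilde\chi]$. Symmetric decreasing rearrangement of $1-\tilde\chi$ preserves the potential energy and does not increase the gradient energy [16]. The rearranged profile vanishes on a ball of radius $R$, so $E_0[\tilde\chi]\ge\mathcal C(R)$.

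Adding the three terms,

$$
E\ge s(1-\theta)M_{\rm FB}+\frac{a(\theta B)^{4/3}}{R}+(1-s)^2\,\mathcal C(R), \tag{12}
$$

where the last two terms are absent if $\Omega$ is empty. The two inequalities in (8) then yield

$$
E\ge(1-\theta)\,sM_{\rm FB}+\theta\,(1-s)M_{\rm bag}(B).
$$

For $s=M_{\rm bag}/(M_{\rm bag}+M_{\rm FB})$ the dependence on $\theta$ cancels, and we obtain the left side of (9).

### 3.3 Two further lower bounds

At small $B$ the following closed form is useful:

$$
M_B\ge\frac{6\pi^2Kv\sqrt\lambda\,B}{\sqrt{1+3.81\,f^2K\,B^{2/3}}}. \tag{13}
$$

Its proof uses the inequality [17]

$$
\frac12\iint\frac{n(x)n(x')}{|x-x'|}\le C\Big(\int n\Big)^{2/3}\int n^{4/3},\qquad C=1.092 .
$$

Split $2\pi^2B=\int\chi n+\int(1-\chi)n$. The Cauchy–Schwarz inequality bounds the first term by $(\int\chi^2n^{2/3})^{1/2}(\int n^{4/3})^{1/2}$. In Fourier space it bounds the second by $\|\nabla\chi\|_2\,\big(\iint n(x)n(x')/4\pi|x-x'|\big)^{1/2}$. Multiplying by $3Kv\sqrt\lambda$, we find

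$$
M_{\rm FB}\le2\sqrt{E_4}\left(\sqrt{E_2}+\sqrt{\gamma E_0}\right)\le\sqrt{1+\gamma}\;E,\qquad \gamma=\frac{3C}{2\pi}f^2K(2\pi^2B)^{2/3}.
$$

This proves (13). The only property of the potential used here is $W\ge W(1)=0$, so the bound also covers the model of [12].

A massive dilaton restores a linear bound. For $\Delta\ge2$,

$$
M_B\ge g(w)\,M_{\rm FB},\qquad w\equiv\frac{2\lambda W_0}{3Kv^4},\qquad
g(w)=\begin{cases}\frac23(3w)^{1/4}, & w\le\frac34,\\[1mm] \sqrt{1-\frac1{4w}}, & w\ge\frac34 .\end{cases} \tag{14}
$$

To see this, drop $|\nabla\chi|^2$ in (11) and use the second property in (5). With $z=\chi^2$ and $t=\sqrt\lambda\,n^{1/3}/v$, the energy density is at least $3Kv\sqrt\lambda\,nF$, where

$$
F=\frac12\left[\frac zt+t+\frac{w(1-z)^2}{t^3}\right].
$$

Minimizing over all real $z$ gives $F_1=\frac12[1/t+t(1-1/4w)]$. If $w\ge3/4$, then $F_1\ge\sqrt{1-1/4w}$, as claimed. If $0<w\le3/4$, the minimum over $0\le z\le1$ equals $F_1$ for $t^2\le2w$, where $F_1$ is decreasing. For $t^2\ge2w$ it is attained at $z=0$ and equals $\frac12(t+w/t^3)\ge\frac23(3w)^{1/4}$. This proves (14).

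### 3.4 The upper bound

First set $\chi=1$ and take $B$ disjoint hedgehogs with profile $\alpha=\pi(1-r/\rho)$ for $r\le\rho$. Each has

$$
\int e_2=4\pi\rho\Big(\frac{\pi^2}{3}+1\Big),\qquad \int e_4\le\frac{5\pi^3}{\rho},\qquad \int(1-\cos\alpha)=4\pi\rho^3\Big(\frac13-\frac2{\pi^2}\Big), \tag{15}
$$

where we used $\int_0^\infty r^{-2}\sin^4(\pi r)\,dr=\pi^2/4$. The choice $\rho=1.7\sqrt\lambda/v$, together with $v^{y-4}\le1$, gives the first upper bound in (9).

Next, define $\kappa_B$ as the infimum of $E_4/(aB^{4/3})$ over Lipschitz maps of degree $B$ that equal $\mathbb 1$ outside the unit ball. Hölder's inequality gives $\kappa_B\ge1$. The other estimates in (10) are proved in the appendix.

Rescale such a map to a ball of radius $R$, and let $\chi$ be a profile that vanishes on this ball. Then $E_2=E_\pi=0$. Replacing $\chi$ by $\max(\chi,\varepsilon)$ makes the fields admissible at a cost $O(\varepsilon^2)$. Therefore

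$$
M_B\le\inf_R\left[\frac{\kappa_BaB^{4/3}}{R}+\mathcal C(R)\right]=M_{\rm bag}\big(\kappa_B^{3/4}B\big)\le\kappa_B^{3/4}M_{\rm bag}(B), \tag{16}
$$

where the last step uses (8). This completes the proof of (9).

## 4 Dilaton augmented bags

### 4.1 Bags in the conformal limit

When $W=0$ we have $\mathcal C(R)=2\pi R/f^2$. The minimum in (6) is $M_{\rm bag}=4\pi R_B/f^2$, attained at

$$
R_B=f\sqrt{K\lambda}\,\Big(\frac{3\pi B}{2}\Big)^{2/3}.
$$

Thus $M_{\rm bag}/M_{\rm FB}\to0$ at large $B$, and the middle expression in (16) equals $\sqrt{\kappa_B}\,M_{\rm bag}$. Since $1.66^{1/6}<1.09$, we conclude that *for every value of $f^2K$,*

$$
1-O(B^{-1/3})\ \le\ \frac{M_B}{\dfrac{4\pi\sqrt{K\lambda}}{f}\Big(\dfrac{3\pi B}{2}\Big)^{2/3}}\ <\ 1.09\qquad\text{for large }B. \tag{17}
$$

The energy per baryon tends to zero. No linear topological bound can hold, and the exponent in (13) is optimal.

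The proof also determines the structure of low-energy fields. Consider any configuration with $E\le1.09\,M_{\rm bag}$, and take $s=B^{-1/6}$ in (12). The first term gives $1-\theta=O(B^{-1/6})$. The other two give

$$
\theta^{4/3}\frac{R_B}{R}+(1-s)^2\frac{R}{R_B}\le2.18 .
$$

*At large $B$, all but a vanishing fraction of the charge therefore lies in the region $\chi<B^{-1/6}$, whose volume radius satisfies $0.65<R/R_B<1.53$.* The mean baryon density in this bag falls as $1/B$.

Finally, $0.05^{2/3}+0.95^{2/3}>1.10$. Hence (17) implies $M_B<M_{B'}+M_{B-B'}$ for large $B$, whenever both fragments carry at least 5% of the charge.

### 4.2 Bags in the near-conformal model

For $W_0>0$ the volume term in (7) dominates at large $B$, and $M_{\rm bag}=\mu B+O(B^{2/3})$ with

$$
\mu=8\pi^2\Big(\frac{K\lambda}{2}\Big)^{3/4}W_0^{1/4},\qquad \mu B=\tfrac23(3w)^{1/4}M_{\rm FB}.
$$

This balance between the Skyrme term and the bag constant is the one seen numerically in [9]. Combining (14) with (16), and using $1.66^{1/4}<1.14$, *we obtain for $\Delta\ge2$ and $w\le3/4$*

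$$
M_B\ge\mu B\ \ \text{for all }B,\qquad \limsup_{B\to\infty}\frac{M_B}{B}<1.14\,\mu . \tag{18}
$$

The upper bound holds for every $w>0$ and every allowed $\Delta$.

Decoupling at large $B$ is therefore controlled by

$$
w=\frac{\lambda m_\sigma^2}{6\Delta f^2K}\,v^{\Delta-4}+\frac{4-y}{6}\,\lambda m_\pi^2\,v^{y-4}.
$$

For $w\gg1$ and $\Delta\ge2$, eq. (14) restores the Faddeev–Bogomolny bound up to a relative correction $1/8w$, uniformly in $B$. *For $w\le1$ that bound is violated at all large $B$*, because $\frac23(3\times1.66)^{1/4}<1$. The relevant scale for $m_\sigma$ is thus $f\sqrt{6\Delta K/\lambda}$, which does not involve the pion mass.

As an example, take the values used in [10]: $K=1$, $f=0.29$, $\lambda=4.75^{-2}$, $m_\pi=140/93$ and $y=5/2$, with $\Delta=4$. Then $w\le1$ up to $m_\sigma\simeq4.4\,m_\pi$. At $m_\sigma=3\simeq2m_\pi$, ref. [10] finds $M_1=15.49$, about 1% below its dilaton-free value. Here $v\simeq1.05$ and $w\simeq0.22$, so (18) places the bulk energy per baryon between $7.8$ and $9.0$. Without the dilaton it cannot be below $6\pi^2\sqrt\lambda\simeq12.47$.

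The model of [11] is, up to a total derivative, eq. (4) with $v=1$, $y=2$, $c_\sigma=0$ and $K\lambda=1/e^2$. Our proofs apply to it unchanged. Its best fit has $\sqrt K=84.7$ MeV, $e=4.37$ and a nucleon mass of $0.96$ GeV. For these values (18) gives a bulk energy per baryon between $0.46$ and $0.54$ GeV. The classical model therefore overbinds large baryon numbers by more than 40%.

### 4.3 The role of $\Delta$

Ref. [10] observed that the hedgehog mass decreases as $\Delta$ grows from 1 to 4. In fact, *$M_B$ is nonincreasing in $\Delta$ for every $B$.*

By (2), $\mathcal W'(\phi)$ is nondecreasing in $\Delta$ at each $\phi$. For $\Delta_2>\Delta_1$ we thus have $v_2\le v_1$, and for $\phi\le v_2$

$$
\mathcal W_2(\phi)-\mathcal W_2(v_2)=-\int_\phi^{v_2}\mathcal W_2'\le-\int_\phi^{v_1}\mathcal W_1'=\mathcal W_1(\phi)-\mathcal W_1(v_1).
$$

The replacement $\phi\to\min(\phi,v_2)$ therefore maps any configuration of the first theory to one of the second without raising its energy.

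This argument and the bound (13) extend to $\Delta\to0$. For the parameters above with $\Delta\to0$ and $m_\sigma=1$, eq. (2) gives $v>1.6$, and (13) gives $M_1>17$. The value $10.45$ listed for this case in the arXiv version of [10] is excluded.

## 5 Dilaton augmented crystals and spheres

The first order reductions of [10] hold for $\lambda=m_\pi=m_\sigma=0$. They require $X\equiv f^2K$ to equal $1$ for crystals and $7/8$ for spheres. In this section we keep $\lambda=m_\pi=0$ and relax the other conditions.

### 5.1 Crystals with a massive dilaton

We use the ansatz of [10, 18], $U=\cos\alpha+i\sin\alpha\;\hat n\cdot\vec\tau$. The box has length scales $L_i$ and coordinates $0\le x_1,x_3\le2\pi$ and $0\le x_2\le\pi$. The polar angles of $\hat n$ are $qx_2$ and $p(t/L_3-x_3)$, with $q$ odd and $p$ an integer. The profiles depend on $x=x_1$, and $B=lp$ when $\alpha$ advances by $l\pi$. For $\Delta=2$ the field equations read

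$$
(\chi^2\alpha')'=Q^2\chi^2\sin\alpha\cos\alpha,\qquad \frac{\chi''}{\chi}=X(\alpha'^2+Q^2\sin^2\alpha)+\nu(\chi^2-1), \tag{19}
$$

with $Q=|q|L_1/L_2$ and $\nu=m_\sigma^2L_1^2/2$.

For $0<k<1$, consider the first order system $\alpha'=Q\sqrt{k^2-\sin^2\alpha}$, $\ (\chi\alpha')'=0$. In terms of Jacobi functions of modulus $k$, its solution is

$$
\sin\alpha=k\,\mathrm{sn}(Qx),\qquad \chi=\frac{\chi_0}{\mathrm{cn}(Qx)} .
$$

The first equation in (19) then holds identically. Since $\chi''/\chi=Q^2[2k^2-1+2(1-k^2)\chi^2/\chi_0^2]$, the second holds when

$$
\nu=Q^2\left[1+(X-2)k^2\right],\qquad \nu\chi_0^2=2Q^2(1-k^2).
$$

These conditions can be met for *every* $X>0$, and for a whole interval of dilaton masses if $X\ne2$. The solution of [10] is the endpoint $k=1$, $X=1$, $\nu=0$. The new solutions are regular for $|Qx|<\mathbf K(k)$, the complete elliptic integral. As in [10], $\alpha$ does not complete a full winding.

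Periodic crystals require a massive dilaton, because (19) makes $\chi$ convex when $\nu=0$. They can be found in closed form at $X=1$. There the variables $u_0=\chi\cos\alpha$ and $u_1=\chi\sin\alpha$ obey

$$
u_0''=\nu(\chi^2-1)u_0,\qquad u_1''=\left[Q^2+\nu(\chi^2-1)\right]u_1 .
$$

This is a coupled $\phi^4$ system of a kind known to have elliptic solutions (see, e.g., [19]). Take $u_0=A_0\,\mathrm{sn}\,\xi$ and $u_1=-A_1\,\mathrm{cn}\,\xi$, with $\xi=Qx/k+\mathbf K(k)$. The identities $\mathrm{sn}''=(2k^2\mathrm{sn}^2-1-k^2)\,\mathrm{sn}$ and $\mathrm{cn}''=(2k^2\mathrm{sn}^2-1)\,\mathrm{cn}$ show that both equations hold for

$$
A_0^2=1-\frac{Q^2(1-k^2)}{\nu k^2},\qquad A_1^2=1-\frac{Q^2(1+k^2)}{\nu k^2}.
$$

For each integer $l\ge1$, the condition $k\,\mathbf K(k)=\pi Q/l$ has a unique solution, and it makes $\alpha$ advance by $l\pi$ across the box. If $\nu>Q^2(1+k^{-2})$, then $\chi\ge A_1>0$. *These are smooth crystals with finite energy, a periodic dilaton and integer charge $B=lp$.*

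### 5.2 Spheres

For $m_\sigma=0$ the hedgehog equations are

$$
(r^2\chi^2\alpha')'=\chi^2\sin2\alpha,\qquad (r^2\chi')'=X\chi\,(r^2\alpha'^2+2\sin^2\alpha).
$$

Consider the system $r\alpha'=-2\sin\alpha$, $\ r\chi'=-\frac12(1-\cos\alpha)\chi$. It implies the first equation and gives $(r^2\chi')'=\frac34\chi\sin^2\alpha$. There is thus a further special point, $X=1/8$, with solution

$$
\alpha=2\arctan\frac{r_0^2}{r^2},\qquad \chi=\Big(1+\frac{r_0^4}{r^4}\Big)^{1/4}.
$$

Unlike the solution at $X=7/8$, it reaches the vacuum at infinity with $B=1$. Its energy still diverges at the origin, as Derrick's scaling argument requires when $\lambda=0$.

## 6 Conclusions

We have bounded the mass of dilatonic Skyrmions from both sides, for every baryon number and without an ansatz. The bounds agree up to a universal factor. At large $B$ they agree to 9% in the conformal limit, where $M_B\sim B^{2/3}$, and to 14% for a light massive dilaton with $\Delta\ge2$. They show that a dilaton which changes the $B=1$ mass by one percent can still dominate the energy of large baryonic systems. We have also freed the first order crystal equations from the condition $f^2K=1$ and obtained exact crystals with finite energy and integer charge.

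Some questions remain open. We have not shown that the infimum $M_B$ is attained, nor that the ratio in (17) converges. Our results are classical and concern the energy (4). Inside a bag $\chi$ is small, and operators omitted from the effective theory may matter there. The overbinding found in Sec. 4.2 indicates that such terms are needed in applications to nuclear matter.

## Appendix A: Trial fields

### A.1 Every baryon number

Inscribe a cube in the unit ball and divide it into $k^3$ equal cubes, with $k=\lceil B^{1/3}\rceil\le2^{2/3}B^{1/3}$. In $B$ of them place the hedgehog (15), with $\rho=1/(\sqrt3\,k)$. This gives

$$
\kappa_B\le\frac{5\pi^3\sqrt3\;2^{2/3}}{6\pi^2(3\pi/2)^{1/3}}<4.3 .
$$

### A.2 From a periodic map to a ball

Let $U$ be a triply periodic Lipschitz map of degree 4 per cell, and write $\langle\cdot\rangle$ for cell averages. We claim that

$$
\limsup_{B\to\infty}\kappa_B\le\frac{\langle e_4\rangle}{3\langle J\rangle^{4/3}} . \tag{20}
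$$

The image of the cell faces is a compact set of measure zero in $S^3$. After multiplying $U$ by a constant matrix, we may assume that this set misses $-\mathbb 1$. Let $P$ be the stereographic projection from $-\mathbb 1$. Extend $P\circ U$ from the faces to a bounded Lipschitz map $Y:\mathbb R^3\to\mathbb R^3$.

Let $R_0$ be the radius of a ball with the volume of $\lfloor B/4\rfloor$ cells. Choose that many cells among those meeting the ball, and call their union $D$. Keep $U$ on $D$. Outside $D$ use $P^{-1}(\eta Y)$, with $\eta=\max\{0,1-\operatorname{dist}(x,D)\}$.

The new map is Lipschitz uniformly in $B$. It omits $-\mathbb 1$ outside $D$, so its degree is $4\lfloor B/4\rfloor$. Adding at most three disjoint hedgehogs of unit radius brings the degree to $B$. The whole configuration fits in a ball of radius $R_0+O(1)$, and the part outside $D$ contributes $O(R_0^2)$ to $\int e_4$. Hence

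$$
\int e_4=\frac{4\pi}{3}R_0^3\langle e_4\rangle+O(R_0^2),\qquad 2\pi^2B=\frac{4\pi}{3}R_0^3\langle J\rangle+O(1).
$$

Rescaling to the unit ball proves (20).

### A.3 A stack of hexagonal sheets

We stack the sheets of Battye and Sutcliffe [20], taking $U=\cos\alpha(x_3)+i\sin\alpha(x_3)\,\hat n(x_1,x_2)\cdot\vec\tau$. The stereographic coordinate of $\hat n$ is $\zeta=\wp(x_1+ix_2)/\sqrt2$, where $\wp'^2=4\wp^3-4$. The period lattice is hexagonal, with cell area

$$
S=2\sqrt3\left(\frac{\sqrt\pi\,\Gamma(1/6)}{6\,\Gamma(2/3)}\right)^2<5.109 .
$$

The map $\hat n$ is conformal and has degree 2, with area density

$$
\varrho=\frac{4|\zeta'|^2}{(1+|\zeta|^2)^2}=\frac{8\,|2\sqrt2\,\zeta^3-1|}{(1+|\zeta|^2)^2},\qquad j\equiv\langle\varrho\rangle=\frac{8\pi}{S}.
$$

On the target sphere, the mean of $|\zeta|^{2m}(1+|\zeta|^2)^{-4}$ is $m!\,(4-m)!/120$. The mean of $\varrho^2$ there is therefore $64\left(\frac8{20}+\frac15\right)=\frac{192}{5}$. Pulling back to the torus gives $\langle\varrho^3\rangle=\frac{192}5j$, and the Cauchy–Schwarz inequality gives $\langle\varrho^2\rangle\le j\sqrt{192/5}$.

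With a suitable orientation, $J=\varrho\,\alpha'\sin^2\alpha$ and $e_4=2\varrho\,\alpha'^2\sin^2\alpha+\varrho^2\sin^4\alpha$. Define $\alpha(x_3)$ by

$$
dx_3=\ell\,(1+\cos^2\alpha)\max(|\sin\alpha|,\delta)\,d\alpha .
$$

For $\delta>0$ the map is Lipschitz and periodic, with degree 4 per cell. As $\delta\to0$, the integrals over a quarter period tend to

$$
\int dx_3=\frac{4\ell}{3},\qquad \int\alpha'^2\sin^2\alpha\,dx_3=\frac{\pi}{4\ell},\qquad \int\sin^4\alpha\,dx_3=\frac{64\ell}{105}.
$$

It follows that

$$
\langle J\rangle=\frac{3\pi j}{16\ell},\qquad \langle e_4\rangle=2\cdot\frac{3\pi j}{16\ell^2}+\frac{16}{35}\langle\varrho^2\rangle .
$$

Choosing $\ell$ so that $3\pi j/16\ell^2=\frac{16}{35}\langle\varrho^2\rangle$, we obtain from (20)

$$
\limsup_{B\to\infty}\kappa_B^3\le\frac{4096}{315\pi^2}\frac{\langle\varrho^2\rangle}{j^2}\le\frac{4096}{315\pi^2}\sqrt{\frac{192}{5}}\;\frac{S}{8\pi}<1.66 .
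$$
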